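\documentclass[secnumarabic,amssymb,amsmath,nobibnotes,aps,prd,showpacs,showkeys]{revtex4-1}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Sharp bound and optimal field for the inverse magnetocaloric effect in Fisher's super-exchange antiferromagnets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The inverse magnetocaloric effect of Fisher's super-exchange antiferromagnet is optimized exactly. For any decorating spin $s$ and any lattice of even coordination number, in any dimension, it is proved that no isothermal increase of the field raises the entropy by as much as the residual entropy at the critical field $h_c=J$. The bound is sharp. At non-zero temperatures, however, the best field is in general not $h_c$. For the spin-1/2 square-lattice model it is the unique root of an explicit equation, lies strictly below $h_c$, and falls monotonically to zero at $k_{\rm B}T_0/J\simeq0.460$. For general $s$, its low-temperature shift is obtained in closed form. On the square lattice it lies below $h_c$ for $s\le1$ and above $h_c$ for $s\ge3/2$. The largest adiabatic cooling of the spin-1/2 square-lattice model is determined as well.
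\end{abstract}

\pacs{05.50.+q, 75.30.Et, 75.30.Sg, 75.30.Kz}
\keywords{super-exchange antiferromagnet, inverse magnetocaloric effect, entropy bounds, exact results}
\maketitle

\section{Introduction}

The magnetocaloric effect (MCE) is the response of the entropy or the temperature of a magnet to a change of the field, and it is the basis of magnetic refrigeration~\cite{Tishin}. It is called inverse when a rising field increases the entropy, so that adiabatic magnetization cools the sample. Entropy tends to accumulate near field-induced transitions~\cite{Zhit,Garst}. Monte Carlo work on Ising antiferromagnets has shown that the most efficient protocol uses the field at which the entropy is largest~\cite{Tamura}.

Few models in more than one dimension allow this field to be studied exactly. One of them is Fisher's super-exchange antiferromagnet~\cite{F1,F2}. G\'alisov\'a and Stre\v{c}ka~\cite{GS} evaluated its magnetocaloric potentials for several fields and concluded from the curves that the inverse MCE is strongest at the critical field $h_c=J$. G\'alisov\'a~\cite{G} reached the same conclusion for spin-$s$ decorations, comparing the fields as $T\to0$. A triangular-lattice version was treated in Ref.~\cite{GS2}. These works neither bound the effect over all temperatures and fields nor locate the best field at a given temperature.

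The aim of this work is to solve these two problems. The bound (Theorem~\ref{th1}) holds for every spin and every lattice of even coordination number, including three-dimensional lattices with no known exact solution. The best field is found at all temperatures for the model of Ref.~\cite{GS} (Theorem~\ref{th2}) and at low temperatures for the general model (Theorem~\ref{th3}). It follows that, for the model of Ref.~\cite{GS}, $h_c$ is optimal in the limit $T\to0$ but at no positive temperature. Theorem~\ref{th4} treats adiabatic cooling.

\section{Fisher's super-exchange antiferromagnet}

Consider a connected periodic lattice with even coordination number $z$ and $N_b$ bonds. Each site carries a nodal spin $\sigma_i=\pm1/2$ and each bond a decorating spin $\mu_{ij}=-s,\dots,s$. The Hamiltonian is
\begin{equation}
\mathcal H=-\sum_{\langle ij\rangle}\mu_{ij}\left[\varepsilon_{ij}J(\sigma_i+\sigma_j)+h\right],\qquad J>0,\quad h\ge0,
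\end{equation}
where the signs $\varepsilon_{ij}=\pm1$ sum to zero around every site. For even $N_b$, such signs are obtained by alternating them along an Euler circuit. The chain and the square, kagome, triangular, diamond and cubic lattices are all included. Fisher's model is the square lattice with $s=1/2$. We work in the thermodynamic limit and put
\[
k_{\rm B}=1,\qquad n=2s+1,\qquad K=\frac{J}{2T},\qquad H=\frac{h}{2T},\qquad d=K-H .
\]

A single decorating spin is described by
\begin{equation}
\zeta(x)=\sum_{\mu=-s}^s e^{2\mu x}=\frac{\sinh nx}{\sinh x},\quad
\ell=\ln\zeta,\quad \phi=\ell'',\quad \eta=\ell-x\ell',\quad g=-\eta'=x\phi .
\end{equation}
Its entropy $\eta$ is even and decreases from $\ln n$ to $0$ on $x\ge0$. The function $\phi$ is even and positive. It decreases strictly for $x>0$, which is the concavity of the Brillouin function. Hence $(\eta+\ell)''=-x\phi'\ge0$, so that
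\begin{equation}
\eta+\ell\ \mbox{ is even and convex},\qquad g\le\ell'\quad(x\ge0).
\label{conv}
\end{equation}
With $C(x)=x^2/\sinh^2x$ one has $g(x)=[C(x)-C(nx)]/x$, and therefore
\begin{equation}
\eta(x)=\int_1^n C(\lambda x)\,\frac{d\lambda}{\lambda}.
\label{mix}
\end{equation}

The decorating spins are summed out as in Refs.~\cite{F1,G,GS2}. A bond has weight $\zeta(H)$ if its nodal spins are antiparallel and $\zeta(H\pm K)$ if they are parallel. The effective fields on each nodal spin cancel because $\sum_j\varepsilon_{ij}=0$. This leaves
\begin{equation}
\frac{\ln Z}{N_b}=\ell(H)+\psi(t),\qquad
t=\frac{\ell(K+H)+\ell(K-H)}{2}-\ell(H)>0,
\label{map}
\end{equation}
where $\psi(t)=\lim N_b^{-1}\ln\sum_\sigma\exp(t\sum_{\langle ij\rangle}\delta_{\sigma_i\sigma_j})$ belongs to the zero-field Ising ferromagnet on the undecorated lattice. Let $p=\psi'(t)$ be the fraction of parallel bonds and $q=1-p$. At a kink of $\psi$, either one-sided derivative may be used. Applying $1-K\partial_K-H\partial_H$ to Eq.~(\ref{map}) gives the entropy per decorating spin,
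\begin{equation}
S=\psi-tp+p\,\bar\eta(H)+q\,\eta(H),\qquad
\bar\eta(H)=\frac{\eta(K+H)+\eta(K-H)}{2}.
\label{S}
\end{equation}

Three standard facts hold on every lattice. The function $\psi$ is convex. The Ising entropy $\psi-tp$ is non-negative. Finally, ferromagnetic correlations increase with every coupling~\cite{Griffiths}, so that comparison with an isolated bond gives
\begin{equation}
q\le p/w,\qquad w=e^t>1 .
\label{gks}
\end{equation}

If $K\to\infty$ and $d\to0$, then $t$ and $\bar\eta(H)$ both tend to $t_0=\frac12\ln n$, while $\eta(H)\to0$. Thus $S$ tends to the residual entropy at the critical field $h_c=J$,
\begin{equation}
S_c=\psi(t_0).
\label{Sc}
\end{equation}
For Fisher's model this is the known value $2S_c\simeq1.0705$ per nodal site~\cite{F2,GS}. In zero field $S\to0$ as $T\to0$. This follows from Eqs.~(\ref{S}) and (\ref{gks}), because $t\to\infty$ and a spanning tree gives $\psi-t\le(2/z)\ln(1+e^{-t})$.

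\section{Magnetocaloric properties}

For a field change $0\to h$, the isothermal entropy change is $\Delta S_T=S(T,h)-S(T,0)$. The adiabatic temperature change is $\Delta T_{ad}=T_f-T_i$, where $S(T_f,h)=S(T_i,0)$. The MCE is inverse when $\Delta S_T>0$ or $\Delta T_{ad}<0$.

\subsection{Largest isothermal entropy change}

\begin{theorem}\label{th1}
For every lattice, every $s$, every $T>0$ and all fields $0\le h_1\le h$,
\begin{equation}
S(T,h)-S(T,h_1)<S_c .
\label{main}
\end{equation}
The bound is sharp: $\Delta S_T\to S_c$ if and only if $T\to0$ and $(h-J)/T\to0$.
\end{theorem}

The entropy itself exceeds $S_c$ at $h=J$ for all $T>0$. The point is that this thermal excess is always smaller than the entropy already present in the weaker field. The proof rests on two properties of a single spin.

\begin{lemma}\label{lem}
(a) The function $\zeta^2\eta$ is non-decreasing for $x\ge0$.
(b) For $x,y\ge0$, $\eta(x)+\eta(y)\le\ln n+\frac{14}{9}\eta(x+y)$.
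\end{lemma}

\emph{Proof.} (a) We have $(\zeta^2\eta)'=\zeta^2F$ with $F=2\ell'\eta-g$. Where $\eta\ge1/2$, Eq.~(\ref{conv}) gives $F\ge0$. The function $\zeta^2\phi=2\sum_{\mu,\nu}(\mu-\nu)^2e^{2(\mu+\nu)x}$ is even and convex, so $-\phi'\le2\ell'\phi$ for $x\ge0$. Hence
\[
F'=2\phi\eta-2\ell'g-\phi-x\phi'\le\phi\,(2\eta-1).
\]
On the half-line where $\eta\le1/2$, $F$ therefore decreases to $F(\infty)=0$, and is again non-negative.

(b) By Eq.~(\ref{mix}) it suffices to prove $C(x)+C(y)-1\le\frac{14}{9}C(x+y)$. Put $v=xy/3$. The addition formula for $\sinh$ and the bound $x\coth x\le1+x^2/3$ give
\[
C(x)C(y)\le(1+v)^2C(x+y).
\]
The Taylor series gives $1/C(x)-1\ge\frac13x^2(1+\frac{2}{15}x^2)$. By the Cauchy--Schwarz inequality,
\[
\Big(\frac1{C(x)}-1\Big)\Big(\frac1{C(y)}-1\Big)\ge v^2\Big(1+\frac{2v}5\Big)^2\ge v^2+\frac45v^3\ge1.184v-0.2624,
\]
where the last expression is the tangent at $v=2/5$. Multiplication by $C(x)C(y)$ yields
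\[
C(x)+C(y)-1\le C(x)C(y)\,(1.2624-1.184v).
\]
If the bracket is negative, nothing remains to be proved. Otherwise it is enough to note that
\[
\max_{v\ge0}\,(1+v)^2(1.2624-1.184v)=\frac{4\,(2.4464)^3}{27\,(1.184)^2}<1.548<\frac{14}{9}.\qquad\square
\]

\emph{Proof of Theorem~\ref{th1}.} Write $\eta_K=\eta(K)$, $H_1=h_1/2T$ and $D=\ln n-\eta(d)\ge0$. Convexity of $\psi$ gives $\psi(t)-tp\le\psi(t_0)-t_0p$. Together with $\psi-tp\ge0$, Eq.~(\ref{S}) then yields
\begin{align}
S(T,h)&\le S_c+q\,\eta(H)+\frac p2\left[\eta(K+H)-D\right],\label{up}\\
S(T,h_1)&\ge\min\{\bar\eta(H_1),\eta(H_1)\}.\label{low}
\end{align}
In particular, $S(T,0)\ge\eta_K$.

\emph{Step 1: $H\ge K$.} Since $|K-H_1|\le H$, the right side of Eq.~(\ref{low}) is at least $\frac12[\eta(H)+\eta(K+H)]$. Since $q<1/2$, Eq.~(\ref{main}) follows from Eq.~(\ref{up}). The same equation gives $S(T,h)\le S_c+\frac34\eta_K$.

\emph{Step 2: upper bound for $H<K$.} Put $a=\eta(H)-\eta_K$ and $b=\eta_K-\eta(K+H)$, which are both non-negative. Lemma~\ref{lem}(b) with $x=H$, $y=d$ gives $D\ge a-\frac59\eta_K$. Using also Eq.~(\ref{gks}), we turn Eq.~(\ref{up}) into
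\begin{equation}
S(T,h)\le S_c+\eta_K-\frac p2B,\qquad B=\frac49\eta_K+b-\Big(\frac2w-1\Big)a .
\label{B}
\end{equation}
Convexity of $\ell$ implies $w\ge\zeta(K)/\zeta(H)$, so Lemma~\ref{lem}(a) gives
\begin{equation}
\eta(H)\le w^2\eta_K .
\label{ratio}
\end{equation}
For $1\le w\le2$, the inequality $\frac49w+\frac1w\ge\frac43$ shows that
\[
\Big(\frac2w-1\Big)(w^2-1)\le(2-w)\Big(\frac{13}9w-\frac43\Big)\le\frac{49}{117}=\frac49-\frac1{39}.
\]
For $w\ge2$ the last term of $B$ is non-negative. Thus in all cases
\begin{equation}
B\ge b+\eta_K/39 .
\label{B2}
\end{equation}
Since $p\ge1/2$, Steps 1 and 2 together prove that, for every $h$,
\begin{equation}
S(T,h)\le S_c+\frac{155}{156}\eta_K,\qquad \Delta S_T\le S_c-\frac{\eta_K}{156}.
\label{gap}
\end{equation}

\emph{Step 3: arbitrary $H_1\le H<K$.} By Eq.~(\ref{low}), $S(T,h_1)\ge\eta_K-\delta$ with $\delta=\max\{0,\eta_K-\bar\eta(H_1)\}$. Because $2/p\le2+2/w$, Eq.~(\ref{main}) follows from Eq.~(\ref{B}) once we show
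\begin{equation}
B>(2+2/w)\,\delta .
\label{goal}
\end{equation}
We use three estimates:
\begin{equation}
a+\delta\le t,\qquad 3\delta\le b,\qquad 4\delta\le b\ \mbox{ if }\ \eta_K<1/3 .
\label{three}
\end{equation}

For the first, Eq.~(\ref{conv}) gives $a\le\ell(K)-\ell(H)$ and $\delta\le\frac12[\ell(K+H_1)+\ell(K-H_1)]-\ell(K)$. The last expression increases with $H_1$, so the sum is at most $t$.

For the other two we may assume $\delta>0$. Then $2\delta=b_1-a_1$, where $a_1=\eta(K-H_1)-\eta_K$ and $b_1=\eta_K-\eta(K+H_1)\le b$. These are the integrals of $x\phi(x)$ over $[K-H_1,K]$ and $[K,K+H_1]$. As $\phi$ decreases,
\[
b_1\le\frac{2K+H_1}{2K-H_1}\,a_1\le3a_1 ,
\]
which gives $3\delta\le b$. The third estimate follows from $b_1\le2a_1$. For $H_1\le2K/3$ this is contained in the last display. For $H_1>2K/3$ it suffices to have $\eta(K/3)\ge\frac32\eta_K$, since $b_1\le\eta_K$. If $K\le3/2$, then by Eq.~(\ref{mix}) $\eta(K/3)$ is at least the spin-1/2 value $\eta(1/2)>0.58>\frac32\eta_K$. If $K\ge3/2$, use Eq.~(\ref{mix}) and
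\[
C(x/3)/C(x)=\left[1+\tfrac43\sinh^2(x/3)\right]^2>3/2\qquad(x\ge3/2).
\]

Now Eq.~(\ref{goal}) follows in each case. If $\eta_K<1/3$, then $B>b\ge4\delta$. If $w\ge2$, then $B>b\ge3\delta$. If $\eta_K\ge1/3$ and $w<2$, then
\[
B-\Big(2+\frac2w\Big)\delta\ge\frac49\eta_K-\Big(\frac2w-1\Big)(a+\delta)\ge\frac4{27}-t\,(2e^{-t}-1)>0 .
\]
Indeed, $t(2e^{-t}-1)$ is concave for $0<t<\ln2$, and its maximum, at $t\simeq0.315$, is below $0.146<4/27$.

\emph{Step 4: sharpness.} The ``if'' part was shown at Eq.~(\ref{Sc}). Conversely, let $\Delta S_T\to S_c$. Equation~(\ref{gap}) forces $K\to\infty$. Moreover $q\,\eta(H)\le\sqrt{\eta_K\ln n}$. This is immediate for $H\ge K$, and follows from $q\le1/w$ and Eq.~(\ref{ratio}) for $H<K$. Hence Eq.~(\ref{up}) gives $\Delta S_T\le S_c-D/4+o(1)$. Therefore $D\to0$, that is, $d\to0$. $\square$

\subsection{Optimal field of the spin-1/2 square-lattice model}

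For $s=1/2$, Eq.~(\ref{map}) becomes
\begin{equation}
e^{2t}=1+\sinh^2K/\cosh^2H .
\label{thalf}
\end{equation}
Define the following functions of $t$ alone:
\begin{equation}
Y=e^t-2p\sinh t>0,\qquad X=-\frac{Y'}{Y},\qquad M=1-\frac{e^{2t}X}{1+X}.
\label{XYM}
\end{equation}
On the square lattice, Onsager's solution~\cite{Onsager} reads
\[
2p-1=\tfrac12\coth t\left[1+(2\tanh^2t-1)\,\mathcal K(2\sinh t/\cosh^2t)\right].
\]
Here $\mathcal K(k)$ and $\mathcal E(k)$ denote $2/\pi$ times the complete elliptic integrals of modulus $k$. The critical point is at $\sinh t_c=1$. Put $k=\sinh^2t$ for $t<t_c$ and $k=1/\sinh^2t$ for $t>t_c$. Landen's transformation $\mathcal K(2\sqrt k/(1+k))=(1+k)\mathcal K(k)$ gives
\begin{equation}
Y=\tfrac12\cosh t\,[1\pm f(k)],\qquad f=(1-k)\mathcal K,\qquad f'=\frac{\mathcal E-(1+k)\mathcal K}{k(1+k)}<0,
\label{Y}
\end{equation}
with the upper sign for $t<t_c$. Differentiation yields
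\begin{align}
X&=\tanh t\;\frac{(1+k)\mathcal K-1+2(\mathcal K-\mathcal E)/k}{1+(1-k)\mathcal K}&&(t<t_c),\label{Xlow}\\
X&=\tanh t\;\frac{(3+k)\mathcal K-2\mathcal E-1}{1-(1-k)\mathcal K}&&(t>t_c).\label{Xhigh}
\end{align}

\begin{theorem}\label{th2}
On the square lattice with $s=1/2$ there is a temperature $T_0$ with the following properties. For $T\ge T_0$ the entropy decreases strictly with the field. For $T<T_0$ it increases strictly up to a field $h^*(T)$ and decreases strictly beyond it. This field is the unique root of
\begin{equation}
\sinh^2K\left(\frac{K\coth K}{H\coth H}-1\right)=M(t).
\label{inv}
\end{equation}
It satisfies $0<h^*(T)<J$, lies in the paramagnetic phase, and decreases strictly from $J$ to $0$ as $T$ rises from $0$ to $T_0$.
\end{theorem}

\emph{Proof.} In Eq.~(\ref{Xlow}) the numerator is a power series in $k$ with positive coefficients, and the denominator decreases by Eq.~(\ref{Y}). So $X$ increases strictly from $0$ to $\infty$ on $(0,t_c)$, and $M$ decreases strictly from $1$ to $1-e^{2t_c}<0$. At $t_0=\frac12\ln2$ we have $k=1/8$, $X\simeq0.0453$ and $M\simeq0.913>0$.

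In Eq.~(\ref{Xhigh}), the inequalities $\mathcal K>1>\mathcal E$ show that the numerator exceeds $k$ and that the positive denominator is smaller than $k$. Thus $X>\tanh t>1/\sqrt2>1/(e^{2t}-1)$, which means that $M<0$ for all $t\ge t_c$. Note that $M$ is continuous at $t_c$.

Let $\alpha=1-e^{-2t}$. Equation~(\ref{thalf}) gives $\partial_Kt=\alpha\coth K$ and $\partial_Ht=-\alpha\tanh H$. The reduced magnetization is therefore $m=\partial_H(\ell+\psi)=e^{-t}Y\tanh H$. By the Maxwell relation,
\[
\partial_HS=-(K\partial_K+H\partial_H)m=m\left[\alpha(1+X)(K\coth K-H\tanh H)-\frac{2H}{\sinh2H}\right].
\]
Multiply the bracket by the positive factor $e^{2t}\sinh2H/[2H(1+X)]$ and use Eq.~(\ref{thalf}). The result is $G=L-M$, where $L$ is the left side of Eq.~(\ref{inv}). Hence $\partial_HS$ has the sign of $G$ for $H>0$.

Fix $K$. For $H\ge K$ we have $L\le0$ and $t<t_0$, so $G<0$. For $H<K$, $L$ is positive and strictly decreasing in $H$, and $t$ decreases with $H$. As long as $t\ge t_c$ we have $G>0$. On the remaining interval $G$ decreases strictly. Consequently $G$ has a single zero in $H>0$ if $G|_{H=0}>0$, and is negative for all $H>0$ otherwise. The zero has $H<K$ and $t<t_c$.

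Now fix $\rho=h/J\in[0,1)$. Both $t$ and
\[
L=\sinh^2K\left[\frac{\tanh\rho K}{\rho\tanh K}-1\right]
\]
increase strictly with $K$ from $0$ to $\infty$ (for $\rho=0$ the ratio is $K\coth K$). So $G$ starts at $-1$, increases strictly while $t<t_c$, and is positive afterwards. It changes sign exactly once. The case $\rho=0$ defines $T_0$. The case of general $\rho$ shows that $h^*(T)$ is strictly decreasing and takes every value in $(0,J)$. $\square$

At $H=0$, Eq.~(\ref{inv}) reduces to $(1+X)K\tanh K=1$ with $e^t=\cosh K$. Its root is $K\simeq1.088$, so $T_0\simeq0.460J$. By the Maxwell relation, $T_0$ is the temperature of the maximum of the zero-field susceptibility, which Fisher found about 40\% above $T_c\simeq0.3271J$~\cite{F1}. Likewise, Eq.~(\ref{inv}) is the locus of the magnetization maxima noticed in that work.

The departure from $h_c$ is not small. At $T=T_c$, Eq.~(\ref{inv}) gives $h^*\simeq0.79J$. Just below $T_0$, continuity shows that the change $0\to J$ produces a conventional MCE, while $0\to h^*$ still produces an inverse one.

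\subsection{Higher spins and other lattices}

For general $s$, put $p'=\psi''(t)$. Differentiation of Eq.~(\ref{S}) gives
\begin{align}
\partial_HS&=-p'\,\Theta\,\partial_Ht+\frac p2\left[g(d)-g(K+H)\right]-q\,g(H),\label{dS}\\
\Theta&=(K\partial_K+H\partial_H)t=\tfrac12\left[(K+H)\ell'(K+H)+d\,\ell'(d)\right]-H\ell'(H).\nonumber
\end{align}

\begin{theorem}\label{th3}
Suppose that $\psi$ is twice continuously differentiable near $t_0$. As $T\to0$, every field $h^*$ that maximizes the entropy satisfies
\begin{equation}
\frac{h^*}{J}=1-[A+o(1)]\,e^{-J/T},\qquad
A=\left.\frac{4q-2sp'}{s^2p'+\frac23s(s+1)p}\right|_{t=t_0}.
\label{A}
\end{equation}
On every lattice $A<0$ for $s\ge3$. On the square lattice the hypothesis holds for all $s$, and $A>0$ for $s\le1$ while $A<0$ for $s\ge3/2$.
\end{theorem}

\emph{Proof.} By Theorem~\ref{th1}, all fields that do at least as well as $h=J$ have $d\to0$, and hence $t\to t_0$. The maximum is therefore attained, at a zero of Eq.~(\ref{dS}). Since $\ell'(x)=2s-2e^{-2x}+O(e^{-4x})$ at large $x$ and $\phi(0)=\frac43s(s+1)$, we have
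\begin{gather*}
\partial_Ht\to-s,\qquad \Theta=[s+o(1)]d+[2+o(1)]Ke^{-2K},\\
g(d)=[\tfrac43s(s+1)+o(1)]d,\qquad g(H)=[4+o(1)]Ke^{-2K},\qquad g(K+H)=o(Ke^{-2K}).
\end{gather*}
Inserting these in $\partial_HS=0$ and using $d/K=1-h/J$ gives Eq.~(\ref{A}).

The quantity $p'$ is the variance of the number of parallel bonds, divided by $N_b$. The covariances of different bonds are non-negative~\cite{Griffiths}. Hence $p'\ge p_{\min}q$, where $p_{\min}$ is the smallest probability that a given bond is parallel. So $A<0$ whenever $sp_{\min}>2$. On every lattice $p_{\min}\ge\sqrt n/(1+\sqrt n)$ at $t_0$, which settles $s\ge3$.

On the square lattice $t_0\ne t_c$, because $e^{2t_c}=3+2\sqrt2$ is not an integer. For $s\ge5/2$ we have $t_0>t_c$, so $p_{\min}=p>p(t_c)=\frac12(1+1/\sqrt2)>4/5$, and again $A<0$. For the four remaining spins, $k=s^2/(2s+1)$. Equations (\ref{XYM})--(\ref{Xlow}), with $2p'=1-(2p-1)\coth t+XY/\sinh t$, give
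\[
\begin{array}{c|cccc}
s&1/2&1&3/2&2\\ \hline
p&0.591&0.657&0.717&0.780\\
p'&0.290&0.367&0.479&0.688\\
A&3.65&0.51&-0.11&-0.32
\end{array}\qquad\square
\]

For $s=1/2$, Eq.~(\ref{inv}) gives independently $A=4M(t_0)\simeq3.65$, in agreement with the table.

The single maximum found in Theorem~\ref{th2} does not persist for large spins. It fails for $s\ge5/2$, the range in which reentrant transitions were found in Ref.~\cite{G}.

\begin{proposition}
On the square lattice with $s\ge5/2$ there is an interval of temperatures in which the entropy falls with increasing field and then rises again.
\end{proposition}

\emph{Proof.} We have $2\partial_Ht=\int_{K-H}^{K+H}\phi-\int_{-H}^{H}\phi<0$ for $H>0$, and $t\to0$ as $H\to\infty$. Below the zero-field critical temperature there is thus a single critical field $H_c(K)$, which is continuous in $K$. Consider $\Theta$ on this line. It is positive wherever $H_c\le K$, because then $K+H\ge2H$. In particular it is positive near the zero-field critical point.

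Let $\omega(y)=\ell(y)-2sy$, which decreases from $\ln n$ to $0$. As $K\to\infty$, $H_c-K$ tends to the root $y>0$ of $\omega(y)=2t_c<\ln n$. Then $\Theta\to\frac12y\,\omega'(y)<0$. So $\Theta$ has a first zero $K_*$ on the critical line, and $H_c(K_*)>K_*$.

At $K=K_*$, $p'$ diverges only logarithmically, so $p'\Theta\to0$ as $H\to H_c$. The other terms of Eq.~(\ref{dS}) are negative, since $d<0$. Hence $\partial_HS<0$ at some $H_a<H_c(K_*)$. This remains true at $H_a$ for $K$ slightly below $K_*$. For such $K$, however, $\Theta>0$ at $H_c(K)>H_a$, and so $\partial_HS\to+\infty$ there. $\square$

\subsection{Largest adiabatic temperature change}

We return to the square lattice with $s=1/2$. Define $T_1$ by $S(T_1,0)=S_c$. The value $T_1\simeq0.3477J$ was obtained in Ref.~\cite{GS} as the end point of the curve for $h=J$.

\begin{theorem}\label{th4}
Every adiabatic field change $0\to h$ with $T_f>0$ satisfies $-\Delta T_{ad}<T_1$, and the bound is sharp. For $T_1<T_i<T_0$, the lowest final temperature is reached at a single field, namely $h^*(T_f)<J$.
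\end{theorem}

\emph{Proof.} The entropy increases strictly with $T$. Suppose that $T_i\ge T_f+T_1$, and let $T'=\max\{T_f,T_0\}$. By Theorem~\ref{th2},
\[
S(T_i,0)=S(T_f,h)\le S(T',h)\le S(T',0).
\]
So $T_i\le T'$, and hence $T_i\le T_0$. Since $0.3J<T_1<T_0<0.5J$, it follows that $y=J/T_f>5$.

In zero field $t=\ln\cosh K$, and
\[
T\,\partial_TS=K^2\partial_K^2\psi(t)\ge\frac{pK^2}{\cosh^2K}\ge\frac{K^2}{2\cosh^2K}.
\]
Thus $J\partial_TS\ge K^3/\cosh^2K$. This log-concave function exceeds $0.4$ at $K=1$ and $K=5/3$, and therefore for all $T$ between $T_1$ and $T_0$. Combining this with Eq.~(\ref{gap}),
\[
\frac{0.4}{y}\le S(T_i,0)-S_c=S(T_f,h)-S_c<\eta(y/2)\le(1+y)e^{-y}.
\]
This is impossible, because $y(1+y)e^{-y}<0.21$ for $y>5$. The bound is approached for $h=J$ and $T_f\to0$, when $T_i\to T_1$.

Finally, $S(T,h^*(T))$ is continuous and increases strictly from $S_c$ to $S(T_0,0)$ on $(0,T_0)$. For $T_1<T_i<T_0$ it equals $S(T_i,0)$ at exactly one temperature $T_f$. Below $T_f$ no field provides this much entropy, and at $T_f$ only $h^*(T_f)$ does. $\square$

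\section{Summary}

The residual entropy at the critical field is the least upper bound of the inverse MCE in Fisher's super-exchange antiferromagnets, for every decorating spin, every lattice of even coordination number and every isothermal increase of the field. Starting from zero field, it is approached only as $T\to0$ with $(h-J)/T\to0$. This proves, in a much wider setting, the zero-temperature optimum suggested by the curves of Refs.~\cite{GS,G}.

At positive temperatures the optimum moves away from the critical field. For the spin-1/2 square-lattice model it is given by Eq.~(\ref{inv}) and always lies below $h_c$. The inverse MCE disappears for all fields above $T_0\simeq0.460J$, and adiabatic cooling from zero field never reaches $T_1\simeq0.3477J$ in magnitude. For general spins and lattices, the low-temperature shift is given by Eq.~(\ref{A}), provided that $\psi$ is smooth at $t_0$. On the square lattice the shift changes sign between $s=1$ and $s=3/2$. Whether the square-lattice entropy has a single maximum in the field at all temperatures for $s=1$, $3/2$ and $2$ is not decided here.

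\end{document}
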